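\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=magenta,urlcolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RT}{\mathsf{RT}}
\newcommand{\SRT}{\mathsf{SRT}}
\newcommand{\COH}{\mathsf{COH}}
\newcommand{\LPO}{\mathsf{LPO}}
\newcommand{\LLPO}{\mathsf{LLPO}}
\newcommand{\ACC}{\mathsf{ACC}}
\newcommand{\NON}{\mathsf{NON}}
\newcommand{\C}{\mathsf{C}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\ured}{\leqslant_{\mathrm{W}}}
\newcommand{\nured}{\nleqslant_{\mathrm{W}}}
\newcommand{\converges}{\mathord{\downarrow}}

\begin{document}

\title[Ramsey's theorem, products, and countable $\Pi^0_1$ classes]{Ramsey's theorem, products,\\ and countable $\Pi^0_1$ classes}
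\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dzhafarov, Goh, Hirschfeldt, Patey, and Pauly that $\LPO \times \NON$ is not Weihrauch reducible to $\RT^2_2$, and hence that $\RT^2_2$ and $\SRT^2_2 \times \COH$ are incomparable. Their forcing construction is replaced by the observation that a certain $\Pi^0_1$ class is countable. We also answer a question of theirs by showing that the theorem becomes false if $\LPO$ is weakened to $\LLPO$.
\end{abstract}

\maketitle

\section{Introduction}

Weihrauch reducibility asks whether one mathematical problem can be solved uniformly by a single appeal to another. It can therefore distinguish combinatorial principles that reverse mathematics regards as equivalent. General accounts of the two subjects may be found in Brattka, Gherardi, and Pauly~\cite{BGP} and in Hirschfeldt~\cite{Hirschfeldt}. A basic example is the decomposition of Ramsey's theorem for pairs into a stable part and a cohesive part, due to Cholak, Jockusch, and Slaman~\cite{CJS}. Dzhafarov, Goh, Hirschfeldt, Patey, and Pauly~\cite{DGHPP} proved that Ramsey's theorem for pairs is Weihrauch incomparable with the problem of solving these two parts side by side.

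The purpose of this note is to give a simpler proof of their main theorem, from which this incomparability follows. We first fix the terminology.

\begin{definition}
A \emph{problem} consists of a set of \emph{instances} and, for each instance, a nonempty set of \emph{solutions}, all coded by subsets of $\omega$. Let $\mathsf{P}$ and $\mathsf{Q}$ be problems.
\begin{enumerate}
\item We write $\mathsf{Q} \ured \mathsf{P}$, and call $\mathsf{Q}$ \emph{Weihrauch reducible} to $\mathsf{P}$, if there are Turing functionals $\Phi$ and $\Psi$ with the following property. Whenever $X$ is a $\mathsf{Q}$-instance, $\Phi^X$ is a $\mathsf{P}$-instance, and $\Psi^{X \oplus Y}$ solves $X$ for each solution $Y$ to $\Phi^X$.
\item The \emph{parallel product} $\mathsf{P} \times \mathsf{Q}$ takes an instance of each problem and asks for a solution to each.
\end{enumerate}
\end{definition}

\noindent The relation $\ured$ is transitive, and $\times$ is monotone with respect to it.

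A \emph{coloring} is a map $c : [\omega]^2 \to 2$, whose values we write as $c(x,y)$ with $x < y$. It is \emph{stable} if $\lim_y c(x,y)$ exists for each $x$. A set $H$ is \emph{homogeneous with color $i$} if $c(x,y) = i$ for all $x < y$ in $H$.

\begin{definition}
We consider the following problems.
\begin{enumerate}
\item $\RT^2_2$: given a coloring, find an infinite homogeneous set.
\item $\SRT^2_2$: given a stable coloring, find an infinite homogeneous set.
\item $\COH$: given functions $r_0, r_1, \ldots : \omega \to 2$, find an infinite set on which each $r_e$ is eventually constant.
\item $\LPO$: given $0^\omega$, answer $0$; given $0^n1^\omega$ for some $n$, answer $1$.
\item $\NON$: given a set $X$, find a set that is not computable from $X$.
\end{enumerate}
\end{definition}

The only basis theorem we need is the following classical one (see, e.g.,~\cite{Cenzer}).

\begin{proposition}\label{P:isolated}
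Every nonempty countable $\Pi^0_1$ class $\mathcal{C} \subseteq 2^\omega$ has a computable member.
\end{proposition}

\begin{proof}
Nonempty perfect sets are uncountable, so some string $\sigma$ has exactly one extension $f$ in $\mathcal{C}$. To compute $f(x)$, search for a $j < 2$ such that $\{g \in \mathcal{C} : g \succ \sigma \text{ and } g(x) = j\}$ is empty, which by compactness is a c.e.\ condition. Then $f(x) = 1-j$.
\end{proof}

\section{Ramsey's theorem for pairs}

It is known from~\cite{CJS} and~\cite{BR} (see~\cite[Theorem 2.1]{DGHPP}) that
\begin{equation}\label{E:known}
\SRT^2_2 \sqcup \COH \ \ured\ \mathsf{P} \ \ured\ \SRT^2_2 \star \COH
\quad \text{for } \mathsf{P} \in \{\RT^2_2,\ \SRT^2_2 \times \COH\},
\end{equation}
where $\sqcup$ is the join and $\star$ the compositional product (see~\cite{BGP}). Brattka asked whether there are further reductions among these four problems. The negative answer in~\cite{DGHPP} rests on the theorem that $\LPO \times \NON \nured \RT^2_2$.

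The original proof of that theorem, which is the only one we know of, attaches a $\Pi^0_1$ class of partitions of $\omega$ to a supposed reduction. If the class is empty, a compactness argument defeats the reduction. The difficulty lies in the case that the class is nonempty. This is handled in~\cite[Lemma 2.4]{DGHPP} by forcing, with conditions made up of an array of finite sets, a computable reservoir, and a $\Pi^0_1$ class, and with the cone avoidance basis theorem supplying density.

We use the same class, and our compactness argument is a rearrangement of theirs. What is new is Lemma~\ref{L:key}, which removes the forcing and the cone avoidance. The forcing argument uses only that each part of each partition lacks infinite homogeneous sets of some color. If we remember \emph{which} color is lacking, then Ramsey's theorem itself determines the partition up to finitely many points.

We start with a familiar fact, which is also used in~\cite{DGHPP}, where it is drawn from Jockusch~\cite[Theorem 5.11]{Jockusch}.

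\begin{lemma}\label{L:both}
Let $c$ be a computable coloring with no computable infinite homogeneous set. Then every infinite computable set contains infinite homogeneous sets of both colors.
\end{lemma}

\begin{proof}
Fix $i < 2$ and an infinite computable set $A$. There is an $x \in A$ such that $A_x = \{y \in A : y > x \text{ and } c(x,y) = i\}$ is infinite. Otherwise each $x \in A$ is joined in color $1-i$ to almost all of $A$, and choosing elements of $A$ greedily gives a computable infinite homogeneous set. Since $A_x$ is again infinite and computable, we may repeat the argument inside it, and so on. The successive choices of $x$ form an infinite homogeneous set with color $i$.
\end{proof}

\begin{lemma}\label{L:key}
Let $c$ be as in Lemma~\ref{L:both}, and let $\mathcal{C} \subseteq 2^\omega$ be a nonempty $\Pi^0_1$ class. Then for some $f \in \mathcal{C}$ and some $i < 2$, the set $f^{-1}(i)$ contains an infinite homogeneous set with color $i$.
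\end{lemma}

\begin{proof}
Suppose not. For any $f,g \in \mathcal{C}$, the set $f^{-1}(0) \cap g^{-1}(1)$ contains no infinite homogeneous set of either color, so by Ramsey's theorem it is finite. Thus any two members of $\mathcal{C}$ differ in only finitely many places, and $\mathcal{C}$ is countable. By Proposition~\ref{P:isolated}, it has a computable member $f$. Choose $i$ with $f^{-1}(i)$ infinite. By Lemma~\ref{L:both}, this set contains an infinite homogeneous set with color $i$, a contradiction.
\end{proof}

\begin{theorem}[{\cite[Theorem 2.6]{DGHPP}}]\label{T:main}
$\LPO \times \NON \nured \RT^2_2$.
\end{theorem}

\begin{proof}
Suppose we have a reduction, and fix $\emptyset$ as the instance of $\NON$. Let $c$ be the coloring produced from the $\LPO$-instance $0^\omega$, and $c_n$ the one produced from $0^n1^\omega$. These colorings are computable, and $\lim_n c_n(x,y) = c(x,y)$ for all $x < y$ by the use principle. None of them has a computable infinite homogeneous set, since the reduction would compute a noncomputable set from it. Let $\Gamma(S,H)$ be the answer, if any, that the backward functional gives to the $\LPO$-instance $S$ when offered the set $H$.

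Call a finite set $F$ an \emph{$i$-witness} if it is homogeneous for $c$ with color $i$ and $\Gamma(0^\omega,F)\converges = 0$. This is a c.e.\ property, so
\[
\mathcal{C} = \{ f \in 2^\omega : (\forall i < 2)[\, f^{-1}(i) \text{ contains no $i$-witness}\,] \}
\]
is a $\Pi^0_1$ class. If $H$ is infinite and homogeneous for $c$ with color $i$, then $\Gamma(0^\omega,H)\converges = 0$, so some initial segment of $H$ is an $i$-witness. Hence $\mathcal{C}$ is empty, by Lemma~\ref{L:key}.

For each $n$, use the pigeonhole principle to pick a string $\sigma_n \in 2^n$ such that the computable set
\[
A_n = \{ y \geq n : (\forall x < n)[\, c_n(x,y) = \sigma_n(x) \,] \}
\]
is infinite. By compactness, there is an $f \in 2^\omega$ each of whose initial segments is extended by infinitely many $\sigma_n$. As $f \notin \mathcal{C}$, there are an $i < 2$ and an $i$-witness $F \subseteq f^{-1}(i)$. Take an $n$, larger than the elements of $F$ and the use of $\Gamma(0^\omega,F)$, such that $\sigma_n$ agrees with $f$ on $F$ and $c_n$ agrees with $c$ on $[F]^2$.

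By Lemma~\ref{L:both}, there is an infinite $H \subseteq A_n$ that is homogeneous for $c_n$ with color $i$. For $x \in F$ and $y \in H$ we have $c_n(x,y) = \sigma_n(x) = i$, so $F \cup H$ is homogeneous for $c_n$. But below $n$, the oracles $0^n1^\omega$ and $F \cup H$ agree with $0^\omega$ and $F$, respectively. So $\Gamma(0^n1^\omega, F \cup H)\converges = 0$, which is the wrong answer.
\end{proof}

The answer to Brattka's question now follows as in~\cite{DGHPP}. We supply the routine details.

\begin{corollary}[\cite{DGHPP}]
The problems $\RT^2_2$ and $\SRT^2_2 \times \COH$ are Weihrauch incomparable. Consequently, the four problems in~\eqref{E:known} admit no reductions beyond those that follow from~\eqref{E:known}.
\end{corollary}

\begin{proof}
To see that $\SRT^2_2 \times \COH \nured \RT^2_2$, it suffices by Theorem~\ref{T:main} to check that $\LPO \ured \SRT^2_2$ and $\NON \ured \COH$. For the first reduction, send $S$ to the stable coloring $c(x,y) = S(x)$, and answer $S(\min H)$ on a solution $H$.

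For the second, fix $X$ and $e$. Let $t_0 = 0$, and let $t_{j+1}$ be the least $t$, if there is one, such that $W^X_{e,t}$ meets the interval $[t_j,t)$. Let $r_e(x)$ be the parity of the largest $j$ for which $t_j$ is defined and at most $x$. The functions $r_e$ are uniformly computable from $X$. If $W^X_e$ is infinite, then all the $t_j$ are defined and $W^X_e$ meets every $[t_j,t_{j+1})$, so $r_e$ is not eventually constant on $W^X_e$. Thus no solution to this instance of $\COH$ is $X$-computable.

In the other direction, each computable instance of $\SRT^2_2 \times \COH$ has a $\Delta^0_2$ solution. Indeed, $\emptyset'$ computes the limits of a computable stable coloring, and can greedily choose a homogeneous set among the numbers having a fixed limit that occurs infinitely often. Also, by Friedberg~\cite{Friedberg}, there is an infinite co-c.e.\ set that no c.e.\ set splits into two infinite parts, and this set solves every computable instance of $\COH$. However, by Jockusch~\cite[Theorem 3.1]{Jockusch}, some computable coloring has no $\Delta^0_2$ infinite homogeneous set. So $\RT^2_2 \nured \SRT^2_2 \times \COH$.

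Finally, any further reduction among the four problems would, by~\eqref{E:known} and transitivity, make the middle two comparable.
\end{proof}

It is asked in~\cite[Section 2]{DGHPP} whether Theorem~\ref{T:main} remains true with $\LPO$ weakened to $\LLPO$, or further to $\ACC_n$. We close by showing that it does not. For $n \geq 2$, the problem $\ACC_n$ takes an enumeration of at most one number below $n$, and asks for a number below $n$ that is never enumerated. The problem $\ACC_2$ is the same as $\C_2$, and is Weihrauch equivalent to $\LLPO$. Ignoring the numbers other than $0$ and $1$ shows that $\ACC_n \ured \C_2$, so it is enough to treat $\C_2$. The coloring below adapts the one used in~\cite[Proposition 2.11]{DGHPP} to solve $\LPO \times \NON$ with three colors.

\begin{proposition}
$\C_2 \times \NON \ured \SRT^2_2$.
\end{proposition}

\begin{proof}
Given $X$, build a set $B$ by finite extensions, uniformly in $X'$. At step $e$, if $W^X_e$ has two elements that are still undecided, put one into $B$ and keep the other out; in any case, decide at least one more bit. The limit lemma then uniformly gives an $X$-computable stable coloring $c$ with $\lim_y c(x,y) = B(x)$. An infinite homogeneous set for $c$ lies inside $B$ or its complement, and so is not $X$-computable.

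Given also an instance of $\C_2$, define
\[
d(x,y) =
\begin{cases}
1-b & \text{if $b$ is first enumerated at a stage $s$ with } x \leq s < y,\\
c(x,y) & \text{if there is no such $b$.}
\end{cases}
\]
This coloring is stable and uniformly computable from the data, and it agrees with $c$ whenever $x$ is large enough. So if $H$ is infinite and homogeneous for $d$, then a cofinite subset of $H$ is homogeneous for $c$, and $H$ solves the $\NON$-instance $X$.

To solve the $\C_2$-instance, let $x = \min H$. If a bit is enumerated before stage $x$, answer with the other bit. If not, answer with the color of $H$. This answer is correct, for if $b$ is first enumerated at a stage $s \geq x$, then $d(x,y) = 1-b$ for all $y > s$, so $H$ has color $1-b$.
\end{proof}

\end{document}
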